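\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Multicomponent coagulation with anisotropic kernels: existence and non-existence of stationary injection solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multicomponent Smoluchowski equation with a source of small clusters. For kernels with isotropic power law bounds, Ferreira, Lukkarinen, Nota and Vel\'azquez proved that stationary solutions exist exactly when $\gamma+2p<1$. We extend this theorem to kernels whose growth depends arbitrarily on the composition of the clusters. A solution exists if the mean composition of the source lies outside the convex hull of the compositions that are not subcritical, and there is none if the mean composition is itself supercritical. If large clusters absorb the different species in nearly the same proportions, subcriticality of the mean composition already gives existence. For general kernels it does not: we construct kernels for which a separation into nearly pure phases excludes every stationary solution.
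\end{abstract}

\tableofcontents

\section{Introduction}

Aerosol particles, colloids and polymers grow by merging in pairs, and Smoluchowski's equation is the standard mean field description of this growth \cite{Fri}. When there are $d$ species of monomers, a cluster is labelled by a vector $x$ in
\[
X=\N_0^d\setminus\{0\}\qquad\text{or}\qquad X=\{x\in\R_+^d:|x|\ge1\},
\]
according to whether the model is discrete or continuous. Its size is $|x|=\sum_jx_j$ and its composition is $\hat x=x/|x|$. We treat both models together. If small clusters are injected at a rate $\eta$, a stationary distribution $f$ satisfies
\begin{equation}\label{eq}
\frac12\int_{y,\,x-y\in X}K(x-y,y)f(x-y)f(y)\,dy-f(x)\int_XK(x,y)f(y)\,dy+\eta(x)=0 .
\end{equation}
A basic example is the Brownian kernel for clusters of fractal dimension $D$,
\begin{equation}\label{brown}
K(x,y)=\big(\rho(x)+\rho(y)\big)\Big(\frac1{\rho(x)}+\frac1{\rho(y)}\Big),\qquad \rho(x)=|x|^{1/D}.
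\end{equation}

For $d=1$, existence was classified in \cite{FLNV1}, with a threshold that agrees with the locality condition of \cite{CRZ}. Lauren\c cot \cite{Lau} extended the classification to sources without compact support. Explicit multicomponent solutions can be found in \cite{KB}. Our starting point is the theorem of Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV2}: for every $d$, if
\begin{equation}\label{iso}
K(x,y)\asymp |x|^{-p}|y|^{-p}(|x|+|y|)^{\gamma+2p},
\end{equation}
then \eqref{eq} has a solution if and only if $\gamma+2p<1$.

The bounds \eqref{iso} involve only the sizes of the clusters. They exclude \eqref{brown} as soon as the fractal dimension depends on the composition. In \cite{FLNV3} it is shown that under \eqref{iso} large clusters have nearly the mean composition $\theta_0$ of the source, and the question is raised whether this persists for strongly anisotropic kernels. We do not know of an earlier existence criterion for such kernels.

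In this paper we assume that $K$ is continuous and symmetric, and that
\begin{equation}\label{class}
c_1\le\frac{K(x,y)}{w(x)w(y)\big(a(x)+a(y)\big)^\sigma}\le c_2 ,\qquad x,y\in X .
\end{equation}
Here $0<c_1\le c_2$, $\sigma\in\R$, and $w,a$ are \emph{arbitrary} positive continuous functions with $\inf a>0$. The class \eqref{iso} is the case $w=|x|^{-p}$, $a=|x|$, $\sigma=\gamma+2p$. The kernel \eqref{brown} is the case $w=1/\rho$, $a=\rho$, $\sigma=2$.

The results are easiest to describe when $a(x)^\sigma=|x|^{\lambda(\hat x)}$ with $\lambda$ continuous, so that $\lambda(\theta)$ plays the role of $\gamma+2p$ at the composition $\theta$.
\begin{enumerate}
\item If $\theta_0$ is not in the convex hull of $\{\lambda\ge1\}$, every kernel satisfying \eqref{class} has a stationary solution.
\item If $\lambda\ge1$ near $\theta_0$, no such kernel has one.
\item If $\lambda(\theta_0)<1$, there is a solution whenever $c_2/c_1$ is close enough to $1$, however large $\lambda$ is elsewhere.
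\item If $\lambda\le1$ and $\theta_0$ is in the convex hull of the interior of $\{\lambda=1\}$, then for some kernel satisfying \eqref{class} and some source with mean composition $\theta_0$ there is no solution, even when $\lambda(\theta_0)<1$.
\end{enumerate}
For constant $\lambda$ the first two statements give the theorem of \cite{FLNV2}. In view of \cite{FLNV3}, the natural conjecture is that a solution exists if and only if $\lambda(\theta_0)<1$. We prove this for sum kernels with H\"older continuous $\lambda$, and the fourth statement disproves it for the whole class. Thus for $d\ge2$, in contrast with the isotropic case, existence depends on the source and is not determined by two-sided bounds on the kernel.

Several tools come from earlier work. The truncation and the flux estimate follow \cite{FLNV1,FLNV2}. The change of unknown in Section \ref{s:red} appears in \cite{Dub,Lau,FLNV2}. The test function $|x|\,\|\hat x\|^2$ is taken from the localization argument of \cite{FLNV3}, and the test functions $1-e^{-t|x|}$ are classical, see \cite{MP}. Loss terms caused by clusters at infinity are familiar from Flory's model \cite{FL} and from stationary states with a cutoff \cite{Ball}. The main new ingredients are a convexity inequality for the compositions of these clusters and the construction in Section \ref{s:demix}.

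\subsubsection*{Structure of the paper}
Section \ref{s:def} explains the mechanism and gives the definitions, and Section \ref{s:main} states the theorems. Section \ref{s:aux} collects auxiliary results. Existence is proved in Section \ref{s:ex} and non-existence in Section \ref{s:nonex}. Section \ref{s:est} gives two-sided estimates for the solutions.

\subsubsection*{Notations}
We write $\|\cdot\|$ for the Euclidean norm, $e_j$ for the coordinate vectors and $\Delta=\{\theta\in\R^d_+:|\theta|=1\}$. A \emph{cone around} $\theta\in\Delta$ is a set $\{x\in X:\|\hat x-\theta\|<\ep\}$ with $\ep>0$. The relation $F\asymp G$ means that $F/G$ lies between two positive constants. For a function $\varphi$ we put
\[
[\varphi](x,y)=\varphi(x+y)-\varphi(x)-\varphi(y).
\]
We abbreviate $f(dx)f(dy)$ to $df\,df$. Vague and narrow convergence of measures are tested against compactly supported and bounded continuous functions, respectively.

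\section{Stationary solutions and critical compositions}\label{s:def}

\subsection{Heuristic description}

Suppose that clusters are removed when they reach a large size. A stationary state then always exists. It can fail to converge to a solution of \eqref{eq} as the cutoff is lifted, because clusters of diverging size may continue to absorb small ones at a positive rate. This is possible only at compositions where $a^\sigma$ is not sublinear.

Under \eqref{class}, such clusters absorb all the injected mass, so together they receive the composition $\theta_0$. If they all absorb the species in the same proportions, each of them acquires this composition. If they are selective, they may split into several phases, and only the average of the phases has to be $\theta_0$. This is the origin of the convex hull.

\subsection{Rigorous definitions}

A \emph{source} is a non-zero finite non-negative measure $\eta$ on $X$ with compact support. Its mass vector and its mean composition are
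\[
J=\int x\,\eta(dx),\qquad\theta_0=J/|J| .
\]

\begin{definition}\label{d:sol}
A non-negative Radon measure $f$ on $X$ is a \emph{stationary injection solution} if $\int wa^\sigma df<\infty$ and
\begin{equation}\label{weak}
\frac12\iint K[\varphi]\,df\,df+\int\varphi\,d\eta=0\qquad\text{for all }\varphi\in C_c(X).
\end{equation}
\end{definition}

The integrability condition says that the loss rate $\int K(x,y)f(dy)$ is finite. Under \eqref{iso} we have $wa^\sigma=|x|^{\gamma+p}$, and the definition is equivalent to that of \cite{FLNV2}.

\begin{definition}
A composition $\theta\in\Delta$ is \emph{subcritical} if $a(x)^\sigma=o(|x|)$ as $|x|\to\infty$ in some cone around $\theta$. It is \emph{supercritical} if $a(x)^\sigma\ge c|x|$ in some cone around $\theta$, with $c>0$. We denote by $S$ the set of compositions that are not subcritical and by $S_0$ the set of supercritical ones.
\end{definition}

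The set $S$ is closed, $S_0$ is open in $\Delta$, and $S_0\subset S$. Linear growth counts as supercritical. If $a^\sigma=|x|^{\lambda(\hat x)}$ with $\lambda$ continuous, then $\operatorname{int}\{\lambda\ge1\}\subset S_0\subset S\subset\{\lambda\ge1\}$, so $S\setminus S_0$ is nowhere dense.

\begin{definition}
The \emph{selectivity} of $K$ is
\begin{equation}\label{sel}
\Lambda=\sup_{r\ge1}\ \limsup_{a(x),\,a(x')\to\infty}\ \max_{|y|,|y'|\le r}\ \frac{K(x,y)K(x',y')}{K(x,y')K(x',y)},
\end{equation}
with $\Lambda=1$ if $a$ is bounded. We set
\[
\mathcal B=\{\theta\in\Delta:\ \theta_iJ_j\le\Lambda\,\theta_jJ_i\ \text{ for all }i,j\}.
\]
\end{definition}

By \eqref{class}, $1\le\Lambda\le(c_2/c_1)^2$. The compact convex set $\mathcal B$ is the ball of radius $\log\Lambda$ around $\theta_0$ in Hilbert's projective metric. It decreases to $\{\theta_0\}$ as $\Lambda\downarrow1$.

\section{Main results}\label{s:main}

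We begin with existence.

\begin{theorem}\label{t:ex}
Let $K$ satisfy \eqref{class} and let $\eta$ be a source. If
\begin{equation}\label{hull}
\theta_0\notin\conv(S\cap\mathcal B),
\end{equation}
then there is a stationary injection solution. In particular, there is one
\begin{enumerate}
\item[(i)] for every kernel in the class, if $\theta_0\notin\conv S$;
\item[(ii)] for every kernel with $\Lambda<\Lambda_0$, if $\theta_0\notin S$. Here $\Lambda_0>1$ depends only on $S$ and $\theta_0$.
\end{enumerate}
\end{theorem}

Non-existence requires information on $a$ only near the ray through $\theta_0$.

\begin{theorem}\label{t:non}
Let $K$ satisfy \eqref{class} and let $\eta$ be a source. If $\theta_0\in S_0$, there is no stationary injection solution.
\end{theorem}

\begin{remark}
Under \eqref{iso}, $S=\emptyset$ if $\gamma+2p<1$ and $S_0=\Delta$ otherwise. The two theorems therefore contain the classification of injection solutions in \cite{FLNV2}. For the kernel \eqref{brown} with a continuous fractal dimension $D(\hat x)>0$ we have $\Lambda=1$. A solution exists if $D(\theta_0)>2$, and none exists if $D\le2$ near $\theta_0$.
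\end{remark}

For sum kernels we can also decide the borderline compositions.

\begin{theorem}\label{t:sum}
Let $K(x,y)=w(x)w(y)\big(|x|^{\lambda(\hat x)}+|y|^{\lambda(\hat y)}\big)$, where $\lambda:\Delta\to[0,\infty)$ is H\"older continuous. For every source, a stationary injection solution exists if and only if $\lambda(\theta_0)<1$.
\end{theorem}

The last theorem shows that the convex hull in (i) and the restriction on $\Lambda$ in (ii) are both needed.

\begin{theorem}\label{t:demix}
Fix $w,a,\sigma$ with $a(x)^\sigma\le C|x|$, and let $\theta_0\in\conv S_0$. There are a kernel satisfying \eqref{class}, for some $c_1,c_2$, and a source with mean composition $\theta_0$ for which no stationary injection solution exists. If $e_1,\dots,e_d\in S_0$, one kernel has this property for all monomer sources $\sum_js_j\delta_{e_j}$.
\end{theorem}

\begin{remark}
Take $d=2$, $\eta=\delta_{e_1}+\delta_{e_2}$ and $a(x)=1+\big(|x_1-x_2|-|x|/2\big)_+$. The kernel $a(x)+a(y)$ has a stationary solution by Theorem \ref{t:ex}. By Theorem \ref{t:demix}, some kernel $K\asymp a(x)+a(y)$ has none, although it is comparable to a constant in a cone around $\theta_0$.
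\end{remark}

\begin{remark}
Replacing $a^\sigma$ by $\min(a^\sigma,|x|)$ changes neither $S$ nor $S_0$. Hence no criterion in terms of $S$, $S_0$ and $\theta_0$ can improve on Theorem \ref{t:ex}(i), except on $\conv S\setminus\conv S_0$. We do not decide the borderline compositions for general kernels, nor whether Theorem \ref{t:demix} holds for a prescribed superlinear $a^\sigma$. Uniqueness and constant flux solutions are not considered here.
\end{remark}

\section{Some auxiliary results}\label{s:aux}

\subsection{Reduction to finite measures}\label{s:red}

Put $q=wa^\sigma$ and $h=a^{-\sigma}$. Replacing $f$ by $qf$ and $K(x,y)$ by $K(x,y)/(q(x)q(y))$ preserves \eqref{weak} and \eqref{sel}. The new kernel is comparable to $(1/a(x)+1/a(y))^\sigma$. We make this replacement in all the proofs. Solutions are then the \emph{finite} measures satisfying \eqref{weak}, and
\begin{align}
K(x,y)&\asymp h(x)+h(y),&&\sup h<\infty,&&\text{if }\sigma>0,\label{norm}\\
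K(x,y)&\asymp\min(h(x),h(y)),&&\inf h>0,&&\text{if }\sigma\le0.\label{norm2}
\end{align}
In both cases $K[\varphi]$ is bounded and continuous for $\varphi\in C_c(X)$. If $\sigma>0$, then $K$ is bounded and \eqref{weak} is an identity between finite measures. It therefore holds for all bounded Borel functions $\varphi$.

\subsection{The truncated problem and the flux estimate}

Let $X_n=\{x\in X:|x|\le n\}$ contain the support of $\eta$, and let $\zeta_n(x)=\min(1,(n-|x|)_+)$.

\begin{lemma}\label{l:trunc}
There is a finite non-negative measure $f_n$ on $X_n$ such that, for every locally bounded Borel function $\varphi$,
\begin{equation}\label{trunc}
\frac12\iint K(x,y)\big((\zeta_n\varphi)(x+y)-\varphi(x)-\varphi(y)\big)df_n\,df_n+\int\varphi\,d\eta=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<k_-\le K\le k_+$ on $X_n^2$ and put $z=(2\eta(X)/k_-)^{1/2}$. For a measure $f$ on $X_n$, the left side of \eqref{trunc} defines a signed measure $\mathcal Qf$ on $X_n$. The map $\mathcal Tf=f+(k_+z)^{-1}\mathcal Qf$ is weak-$*$ continuous on the compact convex set $\{f\ge0:f(X_n)\le z\}$.

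On this set $\mathcal Tf\ge0$, because the loss rate is at most $k_+z$. If $f$ has mass $u$, then $\mathcal Tf$ has mass at most $u+(k_+z)^{-1}(\eta(X)-k_-u^2/2)$. This expression increases on $[0,z]$ and equals $z$ at $u=z$. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\begin{lemma}\label{l:flux}
Let $f$ be one of the measures $f_n$, or a solution with $\sigma>0$. For locally bounded Borel $\psi\ge0$ and $R\ge1$,
\begin{equation}\label{cut}
\iint_{|x|\le R<|x+y|}K\psi(x)\,df\,df\le\int\psi\,d\eta+\frac12\iint_{|x+y|\le R}K[\psi]\,df\,df .
\end{equation}
In particular,
\begin{equation}\label{flux}
\iint_{|x|\le R\le|y|}|x|K(x,y)\,df\,df\le|J| ,
\end{equation}
and for every non-empty Borel set $E\subset X$,
\begin{equation}\label{tail}
f(E)^2\inf_{x,y\in E}|x|K(x,y)\le4|J| .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with $\psi\one_{\{|x|\le R\}}$ and use $\zeta_n\le1$ to get \eqref{cut}. The choice $\psi=|x|$ gives \eqref{flux}. For \eqref{tail}, choose $R$ so that $E\cap\{|x|\le R\}$ and $E\cap\{|x|\ge R\}$ both have measure at least $f(E)/2$.
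\end{proof}

\subsection{Exponential test functions}

Let $f$ be a solution with $\sigma>0$. For $t>0$ define
\[
\chi_t(x)=1-e^{-t|x|},\qquad f^t=e^{-t|x|}f,\qquad A(t)=\int\chi_t\,df,\qquad B(t)=\int\chi_th\,df .
\]
The functions $A$ and $B$ are smooth, increasing and concave, and they tend to $0$ as $t\to0$. Since $[\chi_t]=-\chi_t(x)\chi_t(y)$, we have
\begin{equation}\label{lap}
\frac12\iint K\chi_t(x)\chi_t(y)\,df\,df=\int\chi_t\,d\eta .
\end{equation}
By \eqref{norm} this gives
\begin{equation}\label{AB}
A(t)B(t)\asymp t\quad\text{for }0<t\le1,\qquad\text{and hence}\qquad\lim_{t\to0}B(t)/t=\infty .
\end{equation}
If $\psi$ has polynomial growth, the test function $\psi e^{-t|x|}$ gives
\begin{equation}\label{exp}
\iint K\psi(x)\chi_t(y)\,f^t(dx)f(dy)=\int\psi e^{-t|x|}d\eta+\frac12\iint K[\psi]\,df^t\,df^t .
\end{equation}

\section{Proof of the existence theorem}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:ex}]
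By \eqref{tail} the measures $f_n$ are bounded on compact sets. Along a subsequence, $f_n\to f$ vaguely and $f_n(X)\to Z\in[0,\infty]$. If $f(X)=Z<\infty$, the convergence is narrow, we can pass to the limit in \eqref{trunc}, and $f$ is a solution. This is the case if $\sigma\le0$, because \eqref{norm2} and \eqref{tail} then give $f_n(\{|x|\ge r\})\le Cr^{-1/2}$.

Let now $\sigma>0$, and suppose that $Z=\infty$ or $f(X)<Z$. We shall show that \eqref{hull} fails.

\emph{Step 1: the limit equation.} By \eqref{flux} and \eqref{norm},
\[
f_n(\{|x|>r\})\int_{|y|\le r}|y|h(y)\,f_n(dy)\le C\qquad\text{for all }r .
\]
If $Z=\infty$ this forces $f=0$. Otherwise it gives $\int|y|h\,df\le C/(Z-f(X))$. In both cases $f$ is finite and
\begin{equation}\label{finmin}
\iint K(x,y)\min(|x|,|y|)\,df\,df<\infty .
\end{equation}
Choose $r_n\to\infty$ so slowly that $g_n=\one_{\{|x|\le r_n\}}f_n$ converges narrowly to $f$, and put $g_n'=f_n-g_n$. Let $\pi_n$ be the image of $K(x,y)\,g_n(dy)\,g_n'(dx)$ under the map $(y,x)\mapsto(y,\hat x)\in X\times\Delta$. By \eqref{flux}, $\int|y|\,d\pi_n\le|J|$. Along a subsequence, $\pi_n\to\pi$ vaguely, and $\int|y|\,d\pi\le|J|$.

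Splitting $f_n=g_n+g_n'$ in \eqref{trunc} and letting $n\to\infty$, we get
\begin{equation}\label{limit}
\frac12\iint K[\varphi]\,df\,df+\int\varphi\,d\eta=\int\varphi(y)\,\pi(dy,d\theta)
\end{equation}
for $\varphi\in C_c(X)$, and hence for bounded Borel $\varphi$. If $\varphi$ is Lipschitz on $\R^d_+$ and $\varphi(0)=0$, then $|[\varphi]|\le C\min(|x|,|y|)$, and the same bound holds for the truncations of $\varphi$ at the levels $\pm R$. By \eqref{finmin} and dominated convergence, \eqref{limit} also holds for such $\varphi$.

Define an $\R^d_+$-valued measure on $\Delta$ by
\[
\Pi(E)=\int_{X\times E}y\,\pi(dy,d\theta).
\]
It is the mass absorbed per unit time by infinitely large clusters with composition in $E$. Taking $\varphi=x_j$ in \eqref{limit} gives
\begin{equation}\label{total}
\Pi(\Delta)=J .
\end{equation}

\emph{Step 2: $\Pi$ is concentrated on $S$ and takes values in $\R_+\mathcal B$.} If $|x|h(x)\to\infty$ as $|x|\to\infty$ in a set $E\subset X$, then $g_n'(E)\to0$ by \eqref{tail} and \eqref{norm}. As $K$ and the masses of the $g_n$ are bounded, the clusters $x\in E$ do not contribute to $\pi$. This applies to a cone around any subcritical composition, so $\Pi(\Delta\setminus S)=0$. It also applies to $E=\{a\le T\}$ for every $T$.

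Let $u\in C(\Delta)$ and $\xi\in C_c(X)$ be non-negative, and let $\Lambda'>\Lambda$. For large $T$ we have
\[
K(x,y)K(x',y')\le\Lambda'K(x,y')K(x',y)\qquad\text{if }a(x),a(x')>T\text{ and }y,y'\in\operatorname{supp}\xi .
\]
Multiply by $u(\hat x)\,y_i\xi(y)\,y_j'\xi(y')$. Integrate $y,y'$ against $g_n$, and $x,x'$ against $\one_{\{a>T\}}g_n'$. Letting $n\to\infty$, and then $\xi\uparrow1$ and $\Lambda'\downarrow\Lambda$, we obtain from \eqref{total}
\[
J_j\int u\,d\Pi_i\le\Lambda J_i\int u\,d\Pi_j .
\]
Hence $\Pi(E)\in\R_+\mathcal B$ for every Borel set $E\subset\Delta$.

\emph{Step 3: a convexity inequality.} We claim that
\begin{equation}\label{key}
v\cdot\Pi\big(\{\theta:v\cdot\theta>0\}\big)\ge0\qquad\text{for every }v\in\R^d .
\end{equation}
Assume first that $\pi(\{v\cdot\theta=0\})=0$. The function $\psi(x)=(v\cdot x)_+$ satisfies $\psi\ge0$ and $-[\psi]\ge0$. Therefore \eqref{trunc} gives
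\[
\int\psi\,d\eta\ge-\frac12\iint K[\psi]\,dg_n\,dg_n-\iint K[\psi]\,g_n'(dx)\,g_n(dy).
\]
If $(y,\hat x)$ lies in a fixed compact subset of $X\times\{v\cdot\theta\ne0\}$ and $|x|$ is large, then $v\cdot x$ and $v\cdot(x+y)$ have the same sign. In that case
\[
-[\psi](x,y)=\psi(y)-\one_{\{v\cdot\hat x>0\}}\,v\cdot y .
\]
Since the integrands $-K[\psi]$ are non-negative, we may insert compactly supported cutoffs, let $n\to\infty$, and remove the cutoffs. The result is
\[
\int\psi\,d\eta\ge-\frac12\iint K[\psi]\,df\,df+\int\psi(y)\,d\pi-v\cdot\Pi(\{v\cdot\theta>0\}).
\]
Comparison with \eqref{limit} for $\varphi=\psi$ yields \eqref{key}.

For general $v$, the assumption holds for $v-s(1,\dots,1)$ with all but countably many $s>0$. Letting $s\downarrow0$ proves the claim.

\emph{Step 4: conclusion.} Affine functions on $\Delta$ are restrictions of linear ones. Given $\theta^*\in\Delta\setminus\mathcal B$, we can therefore choose $v$ with $v\cdot\theta^*>0$ and $v\cdot\theta<0$ on $\mathcal B$. The vector $\Pi(\{v\cdot\theta>0\})$ belongs to $\R_+\mathcal B$, so by \eqref{key} it vanishes. Thus $\Pi$ is concentrated on the compact set $S\cap\mathcal B$, which is non-empty by \eqref{total}.

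If \eqref{hull} held, there would be $v$ with $v\cdot\theta>0$ on $S\cap\mathcal B$ and $v\cdot\theta_0<0$. But then \eqref{key} and \eqref{total} would give $v\cdot J\ge0$. Hence \eqref{hull} fails, as was to be shown.

Statement (i) is immediate. Statement (ii) holds because $S\cap\mathcal B=\emptyset$ when $\theta_0\notin S$ and $\Lambda$ is close to $1$.
\end{proof}

\section{Non-existence results}\label{s:nonex}

If $\sigma\le0$ then $S_0=\emptyset$. We may therefore assume \eqref{norm} throughout this section.

\subsection{Localization and supercritical compositions}

The next proposition is a form of localization that needs no growth condition on $a$.

\begin{proposition}\label{p:loc}
Let $f$ be a solution, and define the probability measures $\alpha_t=\chi_tf/A(t)$ and $\beta_t=\chi_thf/B(t)$. Then
\[
\lim_{t\to0}\int\|\hat x-\theta_0\|^2\,(\alpha_t+\beta_t)(dx)=0 .
\]
\end{proposition}

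\begin{proof}
Let $\omega_t=(2t)^{-1}K\chi_t(x)\chi_t(y)f(dx)f(dy)$. By \eqref{lap} its total mass tends to $|J|$ as $t\to0$. For $\psi(x)=|x|\,\|\hat x\|^2$ we have
\[
-[\psi]=\frac{|x||y|}{|x|+|y|}\|\hat x-\hat y\|^2 .
\]
Letting $R\to\infty$ in \eqref{cut} shows that $\iint K\min(|x|,|y|)\|\hat x-\hat y\|^2df\,df<\infty$. The function $t^{-1}\chi_t(x)\chi_t(y)$ is at most $\min(|x|,|y|)$ and tends to $0$ pointwise. Hence
\begin{equation}\label{par}
\int\|\hat x-\hat y\|^2d\omega_t\to0 .
\end{equation}

To identify the common direction, we use the vector-valued test function $\varphi(x)=\chi_t(x)\hat x$. With $z=x+y$,
\[
-[\varphi]=\chi_t(x)\chi_t(y)\,\hat z+c\,(\hat x-\hat y),\qquad c=\frac{|y|\chi_t(x)-|x|\chi_t(y)}{|x|+|y|}.
\]
We check that $|c|\le\chi_t(x)\chi_t(y)$. By symmetry assume $r=t|x|\le s=t|y|$. The function $u(r)=(1-e^{-r})/r$ is decreasing and $e^{-r}\le u(r)\le1$. Therefore
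\[
0\le c=\frac{rs}{r+s}\big(u(r)-u(s)\big)\le r\,u(r)\big(1-u(s)\big)\le(1-e^{-r})(1-e^{-s}).
\]
Now $\|\hat z-\hat y\|\le\|\hat x-\hat y\|$ and $t^{-1}\int\varphi\,d\eta\to J$. So \eqref{weak} and \eqref{par} give $\int\hat y\,d\omega_t\to J$.

By \eqref{norm} and \eqref{AB}, $\omega_t\asymp\alpha_t\otimes\beta_t+\beta_t\otimes\alpha_t$ for $t\le1$. Put $\vartheta_t=\int\hat y\,d\beta_t$. By \eqref{par},
\[
\int\|\hat x-\vartheta_t\|^2(\alpha_t+\beta_t)(dx)=\iint\|\hat x-\hat y\|^2\alpha_t(dx)\beta_t(dy)\to0 .
\]
It follows that $\int\|\hat y-\vartheta_t\|^2d\omega_t\to0$. Together with $\int\hat y\,d\omega_t\to J$, this gives $\vartheta_t\to\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
Suppose that $f$ is a solution, and let $\Gamma$ be a cone around $\theta_0$ in which $h\le C/|x|$. For small $t$, Proposition \ref{p:loc} gives
\[
B(t)\le2\int_\Gamma\chi_th\,df\le2Ctf(X).
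\]
This contradicts \eqref{AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sum}]
Here $\Lambda=1$, so Theorem \ref{t:ex} gives existence if $\lambda(\theta_0)<1$. Suppose that $\lambda(\theta_0)\ge1$ and that $f$ is a solution. After the reduction, $K=h(x)+h(y)$ exactly, with $h=|x|^{-\lambda(\hat x)}$.

Let $\psi(x)=x_i-\theta_{0,i}|x|$, so that $[\psi]=0$ and $\int\psi\,d\eta=0$. Put $u_1=\int\psi h\,df^t$ and $u_2=\int\psi\,df^t$. For $t\le1$, identity \eqref{exp} applied to $\psi$ and to $\psi^2$ gives
\[
|Au_1+Bu_2|\le Ct,\qquad A\int\psi^2h\,df^t\le C+2u_1u_2 .
\]
Since $4ABu_1u_2\le(Au_1+Bu_2)^2$, \eqref{AB} yields $u_1u_2\le Ct$. Summing over $i$ and using \eqref{AB} again,
\begin{equation}\label{var}
\int|x|^2\|\hat x-\theta_0\|^2h\,df^t\le CB(t)/t .
\end{equation}

On $N=\{\|\hat x-\theta_0\|\le|x|^{-1/5}\}$ we have $|x|h\le C$, by the H\"older continuity of $\lambda$. By \eqref{var} with $t=2^{-n}$, the integral of $h\,df$ over $\{2^n\le|x|<2^{n+1}\}\setminus N$ is at most $C2^{-3n/5}B(2^{-n})$. Consequently
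\[
B(t)\le Ct+C\sum_{n\ge0}\min(1,2^nt)\,2^{-3n/5}B(2^{-n}).
\]
Since $B$ is bounded, this gives $B(t)\le Ct^{3/5}$ for $t\le1$. Inserting that bound gives $B(t)\le Ct$, which contradicts \eqref{AB}.
\end{proof}

\subsection{Non-existence caused by phase separation}\label{s:demix}

We now prove Theorem \ref{t:demix}. The kernel will have two features. Nearly pure clusters of different species seldom merge, so few mixed clusters are formed. A mixed cluster prefers one species at a time, in turn as it grows, and this drives it back towards a pure composition.

\subsubsection*{Reduction to monomer sources}

Since $S_0$ is open in $\Delta$, each of its points is a convex combination of rational points of $S_0$. By Carath\'eodory's theorem for cones, $\theta_0=\sum_{j=1}^{d'}s_jz_j$ with $s_j>0$ and linearly independent $z_j\in\N_0^d$ such that $\hat z_j\in S_0$. We take $\eta=\sum_js_j\delta_{z_j}$. For the last assertion of the theorem we take $z_j=e_j$, $j=1,\dots,d$. Let $Y$ be the additive semigroup generated by the $z_j$. It is a closed discrete subset of $X$.

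Every solution is concentrated on $Y$. Otherwise, let $r$ be the $f$-essential infimum of $|x|$ on $X\setminus Y$, and test with the indicator of $\{x\notin Y:|x|<r+1\}$. The source and gain terms vanish while the loss term is positive, which is impossible.

A symmetric kernel on $Y^2$ that satisfies \eqref{norm} extends to a continuous one on $X^2$: apply Tietze's theorem to $K/(h(x)+h(y))$ and symmetrize. It thus suffices to work on $Y$, which we identify with $\N_0^{d'}\setminus\{0\}$. This changes $|x|$ by a bounded factor. We may also replace $h$ by a comparable function, and $(f,\eta)$ by $(cf,c^2\eta)$.

Writing $d$ again for $d'$, we arrive at the following setting. We have $X=\N_0^d\setminus\{0\}$ and $\eta=\sum_js_j\delta_{e_j}$ with $\sum_js_j=1$. For some $\kappa\in(0,1/2)$, the sets of nearly pure and of mixed clusters,
\[
\Gamma_j=\{x_j>(1-\kappa)|x|\},\qquad M=X\setminus(\Gamma_1\cup\dots\cup\Gamma_d),
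\]
satisfy
\begin{equation}\label{hset}
h(x)=1/|x|\ \text{ on each }\Gamma_j,\qquad 1/|x|\le h(x)\le H\ \text{ on }X,
\end{equation}
with a constant $H$.

\subsubsection*{The kernel and the test functions}

On $\R_+^d\setminus\{0\}$ define
\[
\Xi_j(x)=|x|\big(1+2\kappa^{-2}\|\hat x-e_j\|^2\big).
\]
Then $|x|\le\Xi_j\le L_0|x|$ with $L_0=1+4\kappa^{-2}$, and $|\partial_i\Xi_j|\le C_\Xi$ for some $C_\Xi\ge1$. As $x-|x|e_j$ does not depend on $x_j$,
\begin{equation}\label{dXi}
\partial_j\Xi_j(x)=1-2\kappa^{-2}\|\hat x-e_j\|^2\le-1\qquad\text{for }x\in M .
\end{equation}
Put $L=3L_0$ and $Q=8dC_\Xi$. If $L^n\le|x|<L^{n+1}$, let $j(x)\in\{1,\dots,d\}$ be congruent to $n$ modulo $d$. For $\delta\in(0,1)$ define
\begin{equation}\label{Kdef}
K(x,y)=h(x)k(x,y)+h(y)k(y,x),\qquad
k(x,y)=\begin{cases}1,&x\in\Gamma_j,\ y\in\Gamma_j,\\ \delta,&x\in\Gamma_j,\ y\notin\Gamma_j,\\ Q,&x\in M,\ y\in\Gamma_{j(x)},\\ 1,&x\in M,\ y\notin\Gamma_{j(x)}.\end{cases}
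\end{equation}
This kernel satisfies \eqref{norm}.

We use two kinds of test functions. The first is the \emph{impurity} $\iota(x)=|x|-\max_ix_i$. It vanishes on the monomers, and
\begin{equation}\label{iota}
\iota\ge\kappa|x|\ \text{ on }M,\qquad[\iota]\le\min(|x|,|y|),\qquad[\iota]=0\ \text{ on }\Gamma_j\times\Gamma_j .
\end{equation}
For the second, take a smooth non-decreasing $\phi$ equal to $0$ on $[0,L_0]$ and to $1$ on $[2L_0,\infty)$, and put
\[
\varphi_j(x)=\sum_{n\in j+d\mathbb Z}L^{2n}\phi\big(L^{-n}\Xi_j(x)\big).
\]
This function is smooth and positive on $\R^d_+\setminus\{0\}$, and $\varphi_j(L^dx)=L^{2d}\varphi_j(x)$. It is therefore comparable to $|x|^2$ and has bounded second derivatives. By Taylor's formula there are $c_0,C_0>0$ such that
\begin{equation}\label{phi}
c_0|x|^2\le\varphi_j\le C_0|x|^2,\qquad[\varphi_j]\le C_0|x||y|,\qquad[\varphi_j]\le\nabla\varphi_j(x)\cdot y+C_0|y|^2 .
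\end{equation}

\begin{lemma}\label{l:drift}
Let $g$ be a non-negative measure on $X$ with $m=\int|y|\,dg<\infty$ and $\int\iota\,dg\le\kappa m/(2Q)$. Then there is $j$ such that
\[
\int k(x,y)\,\nabla\varphi_j(x)\cdot y\;g(dy)\le0\qquad\text{for all }x\in M .
\]
\end{lemma}

\begin{proof}
By \eqref{iota}, $\int_M|y|\,dg\le m/2$. Hence there is $j$ with $\int_{\Gamma_j}|y|\,dg\ge m/(2d)$.

The vector $\nabla\varphi_j(x)$ is a non-negative multiple of $\nabla\Xi_j(x)$. It vanishes unless $L_0L^n\le\Xi_j(x)\le2L_0L^n$ for some $n\in j+d\mathbb Z$. In that case $L^n\le|x|<L^{n+1}$, so $j(x)=j$. The vector $b=\int k(x,y)\,y\,g(dy)$ then satisfies
\[
b_j\ge\frac{Qm}{4d}=2C_\Xi m,\qquad\sum_{i\ne j}b_i\le m+Q\int_{\Gamma_j}\iota\,dg\le2m .
\]
By \eqref{dXi}, $\nabla\Xi_j(x)\cdot b\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:demix}]
Suppose that $f$ is a solution for the kernel \eqref{Kdef}. We derive a contradiction when $\delta$ is small. All constants below are independent of $\delta$, $f$ and the $s_j$.

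On each $\Gamma_j^2$ and on $M^2$ we have $|x|K\ge1$. So \eqref{tail} gives $f(X)\le Z_0:=2(d+1)$. Put
\[
\nu=h\one_Mf,\qquad\nu^t=e^{-t|x|}\nu,\qquad G(t)=\int\chi_t\,d\nu .
\]
Then $G(0+)=0$, and
\[
A'=\int|x|\,df^t,\qquad G'=\int|x|\,d\nu^t,\qquad-G''=\int|x|^2d\nu^t .
\]
Since $K\,df\,df\ge\nu(dx)f(dy)+f(dx)\nu(dy)$, identity \eqref{exp} gives, for $\psi\ge0$ of polynomial growth,
\begin{equation}\label{basic}
A\int\psi\,d\nu^t+G\int\psi\,df^t\le\int\psi\,d\eta+\iint h(x)k(x,y)[\psi]\,df^t\,df^t .
\end{equation}

\emph{Step 1: there is little mixing as long as $A$ is not small.} Take $\psi=\iota$ in \eqref{basic}. By \eqref{hset} and \eqref{iota}, the clusters $x\notin M$ contribute at most $\delta Z_0^2$ to the double integral. For $x\in M$ we use
\[
\min(|x|,|y|)\,e^{-t|x+y|}\le2|x||y|\int_t^\infty e^{-s|x+y|}ds .
\]
This gives
\begin{equation}\label{I}
\kappa AG'+G\int\iota\,df^t\le I(t):=\delta Z_0^2+2Q\int_t^\infty A'(s)G'(s)\,ds .
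\end{equation}
With $\tau=2Q/\kappa$ it follows that $-I'=2QA'G'\le\tau IA'/A$. Thus $IA^\tau$ is non-decreasing, and comparison with its limit at infinity yields
\begin{equation}\label{gron}
I(t)\le\delta Z_0^2\big(Z_0/A(t)\big)^\tau .
\end{equation}

\emph{Step 2: the scale at which mixed clusters must absorb the flux.} We have $K\le Q(h(x)+h(y))$. The test function $1$ gives $1\le QHf(X)^2$, so $A(1)\ge\frac12(QH)^{-1/2}$. Hence there is $t_0\in(0,1]$ with
\[
A(t_0)=A_0:=\min\Big(\frac1{2\sqrt{QH}},\frac1{12QZ_0}\Big).
\]
By \eqref{I} and \eqref{gron}, both $I(t_0)$ and $G'(t_0)$ are at most $C\delta$.

By \eqref{hset}, $hf\le\nu+f/|x|$. Using this in \eqref{lap}, and in \eqref{exp} with $\psi=|x|$, we get
\[
1-e^{-t}\le QA\,(G+tZ_0),\qquad e^{-t}\le QA\,(G'+Z_0)+QA'\,(G+tZ_0).
\]
Write $G_0=G(t_0)$. As $1-e^{-t_0}\ge t_0/2$, the first inequality gives $G_0\ge t_0Z_0$. The second then gives $\frac13\le C\delta+\frac1{12}+2QA'(t_0)G_0$. For small $\delta$ we conclude that
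\begin{equation}\label{t0}
G_0\ge t_0,\qquad A'(t)\ge A'(t_0)\ge\frac1{12QG_0}\ge\frac1{12QHZ_0}\quad\text{for }t\le t_0 .
\end{equation}

\emph{Step 3: a second moment bound for mixed clusters.} Fix
\[
\ep=\min\Big(\frac{\kappa}{16Q^2},\frac{c_0}{6C_0Q}\Big)<\frac12 .
\]
Since $G(0+)=0$, there is $t_1\in(0,t_0)$ with $G(t_1)=(1-\ep)G_0$. Let $t\in[t_1,t_0]$. Then $G(t)\ge G_0/2$, and $I(t)\le I(t_0)+2Q\ep G_0A'(t)$ because $A'$ decreases. By \eqref{I} and \eqref{t0}, for small $\delta$,
\[
\int\iota\,df^t\le\frac{2I(t)}{G_0}\le\big(24QI(t_0)+4Q\ep\big)A'(t)\le\frac{\kappa}{2Q}A'(t).
\]
So Lemma \ref{l:drift} applies to $g=f^t$ and provides an index $j$.

Assume in addition that $t\le t_0/2$. Take $\psi=\varphi_j$ in \eqref{basic} and put $m_2=\int|x|^2df^t$. We split the double integral according to $x$ and use \eqref{phi}.
\begin{itemize}
\item The clusters $x\notin M$ contribute at most $C_0Z_0A'(t)$.
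\item The clusters $x\in M$ with $|x|\le1/t_0$ contribute at most $eC_0QG'(t_0)A'(t)\le CA'(t)$.
\item By Lemma \ref{l:drift}, the clusters $x\in M$ with $|x|>1/t_0$ contribute at most $C_0Qm_2\,\nu^t(\{|x|>1/t_0\})$. For these $x$ we have $e^{-t|x|}\le3(e^{-t|x|}-e^{-t_0|x|})$. The contribution is therefore at most $3C_0Q\ep G_0m_2\le c_0G(t)m_2$.
\end{itemize}
The last contribution is absorbed by the term $G\int\varphi_j\,df^t$ on the left of \eqref{basic}. Moreover, $\int\varphi_j\,d\eta\le C_0\le CA'(t)$ by \eqref{t0}. We are left with $-c_0AG''\le CA'$. Since $tA'\le A$ by concavity, there is $C_1$ such that
\begin{equation}\label{second}
-G''(t)\le C_1/t\qquad\text{whenever }t_1\le t\le t_0/2 .
\end{equation}

\emph{Step 4: conclusion.} Fix $r=\min(1/2,\ep/(2C_1))$. On $[rt_0,t_0]$ we have $A\ge rA_0$ by concavity, so \eqref{I} and \eqref{gron} give $G'\le C_2\delta$ there. If $t_1\le t\le rt_0$, then \eqref{second} gives $G'(t)\le C_2\delta+C_1\log(rt_0/t)$. Therefore, by \eqref{t0},
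\[
\ep t_0\le\ep G_0=\int_{t_1}^{t_0}G'(t)\,dt\le(C_2\delta+C_1r)\,t_0\le\Big(C_2\delta+\frac\ep2\Big)t_0 .
\]
This is false for small $\delta$.
\end{proof}

\section{Upper and lower estimates}\label{s:est}

Under \eqref{iso}, it is shown in \cite{FLNV2} that solutions have, on average, the size distribution $z^{-(3+\gamma)/2}$. The next proposition shows that the corresponding tail bound needs a power law only near the ray through $\theta_0$. It is stated in the original variables.

\begin{proposition}
Let $K$ satisfy \eqref{class} with $\sigma>0$. Suppose that $a(x)^\sigma\asymp|x|^\lambda$ in a cone $\Gamma$ around $\theta_0$, where $0\le\lambda<1$. Then every stationary injection solution satisfies
\[
\int_{|x|\ge R}w(x)a(x)^\sigma f(dx)\asymp R^{-(1-\lambda)/2}\qquad\text{for }R\ge1,
\]
with constants that may depend on the solution.
\end{proposition}

\begin{proof}
After the reduction of Section \ref{s:red}, the integral is $T(R)=f(\{|x|\ge R\})$. Put $\mu=(1-\lambda)/2$. By \eqref{tail},
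\[
f(\Gamma\cap\{|x|\ge R\})\le CR^{-\mu},\qquad\text{and so}\qquad\int_{\Gamma\cap\{|x|\ge R\}}h\,df\le CR^{-(1-\mu)} .
\]
As $0<\mu<1$, it follows that $\int_\Gamma\chi_t\,df\le Ct^\mu$ and $\int_\Gamma\chi_th\,df\le Ct^{1-\mu}$. Proposition \ref{p:loc} then gives $A(t)\le Ct^\mu$ and $B(t)\le Ct^{1-\mu}$. By \eqref{AB}, $A(t)\asymp t^\mu$ for $t\le1$.

The upper bound follows from $T(R)\le2A(1/R)$. For the lower bound we write
\[
ct^\mu\le A(t)=\int_0^\infty te^{-ts}\,T(s)\,ds\le CtR^{1-\mu}+T(R),
\]
and take $t=\ep/R$ with a fixed small $\ep>0$.
\end{proof}

\end{document}
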